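# Rotating and charged black holes in dilatonic Melvin universes: topological charge and off-equatorial light rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** A static, neutral black hole (BH) in a dilatonic Melvin universe has light ring (LR) topological charge (TC) $0$ for dilaton coupling $a\leqslant\sqrt3$, and $-1$ for $a>\sqrt3$. We extend this result to rotating and electrically charged BHs, and find that the value $0$ is not generic. Under explicit boundary conditions, for every $a<\sqrt3$ the two rotation senses have TCs $-2$ and $0$, unless the angular momentum and the charge obey one linear relation. For $a>\sqrt3$ both have TC $-1$. The cause is frame dragging along the magnetic flux tube, which overcomes the attraction of the mass when $a<\sqrt3$. With no asymptotic assumptions, we also obtain the TCs of all non-extremal, electrically charged Kerr-Newman-Melvin BHs and of their Kaluza-Klein counterparts. In particular, a generic small spin or charge gives a Schwarzschild-Melvin BH without LRs exactly two LRs, both off the equatorial plane.

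## I. Introduction

The LRs of a stationary, axisymmetric spacetime are the critical points of two potentials, one per rotation sense. The sum of their indices is the TC of that sense, $w_\pm$ [1]. A saddle, which is an unstable LR, counts $-1$, and an extremum counts $+1$. Non-extremal, asymptotically flat BHs have $(w_+,w_-)=(-1,-1)$, so they always have LRs [2,3].

A magnetic universe changes this. The Schwarzschild-Melvin BH has TCs $(0,0)$, and has no LRs above a critical field [4]. Lima Junior, Yang, Crispino, Cunha and Herdeiro [5] extended the computation to the Schwarzschild-dilatonic-Melvin (SdM) BH. They found $(0,0)$ for $a\leqslant\sqrt3$ and $(-1,-1)$ for $a>\sqrt3$, and left the effect of rotation open.

For rotating magnetised BHs with $a=0$, the equatorial LRs were studied in Refs. [6,7]. They disappear in strong fields. TCs have been computed for vacuum BHs in swirling universes [8,9]. In particular, Capobianco *et al.* [9] found the pair $(-2,0)$ for Kerr-swirling BHs with a large product of spin and swirl, which have irremovable conical singularities. We borrow from Refs. [8,9] the idea of reading the TC from signs at the two ends of the axis. We also build on Gibbons, Mujtaba and Pope [10], who showed that frame dragging generically grows without bound along the axis of the Kerr-Newman-Melvin (KNM) BH.

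Here we relate that dragging to conserved charges, for general $a$, and determine its effect on the TC. The relevant quantity is

$$
\mathcal J=J-\bar\psi\,Q ,\tag{1}
$$

where $J$ is the total angular momentum, $Q$ is the electric charge, and $\bar\psi$ is an average of $A_\phi$ over the flux tube. We prove three results.

- **General coupling.** For every solution obeying the boundary conditions of Sec. III A,

$$
(w_+,w_-)=\begin{cases}(-2,0), & a<\sqrt3,\ \mathcal J>0,\\ (0,-2), & a<\sqrt3,\ \mathcal J<0,\\ (-1,-1), & a>\sqrt3 .\end{cases}\tag{2}
$$

- **Einstein-Maxwell theory.** Take any non-extremal KNM BH with field $B>0$ and seed mass $m$, spin parameter $\ell$ and electric charge $q$. With $\hat q\equiv q+\ell mB$,

$$
(w_+,w_-)=\begin{cases}(-2,0), & \hat q<0,\\ (0,0), & \hat q=0,\\ (0,-2), & \hat q>0 .\end{cases}\tag{3}
$$

- **Kaluza-Klein (KK) theory.** At $a=\sqrt3$, the magnetised, rotating, electrically charged BHs have $(w_+,w_-)=(0,0)$ for all non-extremal parameters.

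The last two results concern exact solutions. The first is a theorem about a class of solutions defined by boundary conditions, like that of Ref. [2]. We do not construct rotating solutions for $a\neq0,\sqrt3$.

Section II introduces the theory and its conserved currents, and Sec. III the spacetimes. Section IV derives the asymptotic frame dragging. Section V locates the new LRs of the KNM BH, and Sec. VI computes the TCs. We conclude in Sec. VII. We set $G=c=1$.

## II. Einstein-Maxwell-dilaton theory

The action is

$$
S=\frac1{16\pi}\int d^4x\sqrt{-g}\left[R-2(\nabla\Phi)^2-e^{-2a\Phi}F^2\right],\qquad a\geqslant0 .
$$

We consider circular, stationary and axisymmetric fields in Weyl coordinates:

$$
ds^2=-\frac{\rho^2}{X}dt^2+X(d\phi-\omega dt)^2+e^{2\nu}(d\rho^2+dz^2),\qquad A=\psi\,(d\phi-\omega dt)+\xi\,dt .
$$

From now on $\nabla$ is the flat gradient on the half-plane $\rho>0$, and $(r,\vartheta)$ are polar coordinates, $\rho=r\sin\vartheta$, $z=r\cos\vartheta$.

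The horizon is non-extremal and spherical, and occupies the rod $\rho=0$, $|z|\leqslant z_H$. Write $\rho=n\sin\theta$ and $z=\sqrt{n^2+z_H^2}\cos\theta$. We impose the usual regularity conditions. The functions $x\equiv X/\sin^2\theta>0$, $\omega$, $\Phi$, $\psi$ and $\xi$ are smooth in $(n^2,\cos\theta)$, and $\omega$ is constant on the horizon $n=0$. There is no magnetic charge, so we can take $\psi=0$ on both half-axes.

The fields $\omega$ and $\xi$ enter the reduced Lagrangian through

$$
\frac{X^2}{2\rho}|\nabla\omega|^2+\frac{\epsilon}{2}|\mathbf E|^2,\qquad \mathbf E\equiv\nabla\xi-\psi\nabla\omega,\qquad \epsilon\equiv\frac{4e^{-2a\Phi}X}{\rho}.
$$

Their field equations are $\nabla\cdot\mathbf D=\nabla\cdot\mathbf K=0$, where

$$
\mathbf D=\epsilon\mathbf E,\qquad \mathbf K=\frac{X^2}{\rho}\nabla\omega-\psi\mathbf D .\tag{4}
$$

The outward fluxes through any curve that joins the two half-axes around the horizon define the charges:

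$$
Q=\frac18\int D_\perp\,dl,\qquad J=-\frac18\int K_\perp\,dl .\tag{5}
$$

These normalisations reproduce the Kerr-Newman values. The gauge transformation $\psi\to\psi-\bar\psi$, $\xi\to\xi-\bar\psi\omega$, with $\bar\psi$ constant, preserves $\mathbf E$ and replaces $J$ by $\mathcal J$.

## III. Black holes in a dilatonic Melvin universe

The empty dilatonic Melvin universe [11,12], with $B>0$, has $\omega=\xi=0$ and

$$
X_0=\rho^2\Lambda^{\alpha/2-1},\qquad e^{-2a\Phi_0}=\Lambda^{1+\alpha/2},\qquad \psi_0=\frac{2\,(1-\Lambda^{-1})}{(1+a^2)B},
$$

where

$$
\Lambda=1+b\rho^2,\qquad b=\frac{(1+a^2)B^2}{4},\qquad \alpha=\frac{2(a^2-1)}{a^2+1}.
$$

Thus $X_0\sim\rho^\alpha$ at large $\rho$. The couplings $a=1$ and $a=\sqrt3$ correspond to $\alpha=0$ and $\alpha=1$.

### A. Boundary conditions

All conditions apply at large $r$, in a fixed unit of length, and $C,c$ denote positive constants. We write $f=O_1(r^{-\beta})$ when $f$, $\rho\partial_\rho f$ and $r\partial_zf$ are all uniformly $O(r^{-\beta})$.

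**Case A: $a>1$.** The fields approach the Melvin ones. With $\beta=\min(\alpha,1)$,

$$
\begin{gathered}
\log(X/X_0)=O_1(r^{-\beta}),\qquad X\nabla\omega=O_1(r^{-\beta}),\qquad e^{-a\Phi}\sqrt X\,\mathbf E=O(r^{-\beta}),\\
\Phi-\Phi_0=O(1),\qquad\psi-\psi_0=O(\Lambda^{-1}).
\end{gathered}\tag{6}
$$

For $\alpha<1$, the rate $r^{-\alpha}$ is the one at which $X\nabla\omega$ carries a finite flux in Eq. (5).

**Case B: $a\leqslant1$.** Here dragging need not die out along the axis, as the KNM solution shows [10]. We therefore only ask that the solution end in flux tubes. We assume the symmetry $z\to-z$, which excludes an external swirl, and the following.

1. $X$ is bounded. For $\rho\leqslant1$, the functions $\log(X/\rho^2)$ and $\Phi$ are bounded. For $\rho\geqslant\rho'\geqslant1$, $X(\rho,z)\leqslant CX(\rho',z)$.
2. There are $0<\rho_1<\rho_2$ such that $\rho\partial_\rho\log X\geqslant1+c$ for $\rho\leqslant\rho_1$, and $\rho\partial_\rho\log X\leqslant1-c$ for $\rho\geqslant\rho_2$. In between, $\partial_z\log X=O(1/r)$.
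3. $X\partial_\rho\omega$ and $rX\partial_z\partial_\rho\omega$ tend uniformly to zero.
4. As $z\to+\infty$, locally uniformly in $\rho>0$, the fields $X,\Phi,\psi$ tend to functions $X_*,\Phi_*,\psi_*$ of $\rho$, while $\partial_z\omega$ and $\partial_z\xi$ tend to constants $j_*$ and $e_*$. Moreover, $\psi$ is bounded and tends uniformly to a constant as $\rho\to\infty$.
5. The electric flux is finite, in one of two ways:
   - (i) $\int_0^\infty\epsilon_*d\rho<\infty$, and $|\mathbf D|\leqslant g(\rho)$ with $g$ integrable and $\rho g\to0$ as $\rho\to\infty$;
   - (ii) $\int_0^\infty\epsilon_*d\rho=\infty$, $\mathbf D$ is bounded for $\rho\leqslant1$, and $\int|D_\perp|dl$ over the boundary of the box $\rho<R$, $|z|<R$ is bounded in $R$.

The SdM BHs obey these conditions for every $a$. We shall see that all KNM BHs do too.

In both cases we define

$$
\bar\psi=\lim_{R\to\infty}\frac{\int_0^R\epsilon_*\psi_*\,d\rho}{\int_0^R\epsilon_*\,d\rho},
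$$

with starred fields replaced by the Melvin ones in Case A. If the denominator diverges, $\bar\psi$ is the limit of $\psi$ at large $\rho$. For the Melvin fields $\epsilon_0=4\rho\Lambda^\alpha$, which gives

$$
\bar\psi=\frac{1}{(1-a^2)B}\quad\left(a^2<\tfrac13\right),\qquad \bar\psi=\frac{2}{(1+a^2)B}\quad\left(a^2\geqslant\tfrac13\right).
$$

For a neutral BH, $\mathcal J=J$ whatever the value of $\bar\psi$.

### B. The Kerr-Newman-Melvin solution

Let $a=0$ and $\ell^2+q^2<m^2$. In Boyer-Lindquist coordinates $(\bar r,\theta)$, define

$$
\Delta=\bar r^2-2m\bar r+\ell^2+q^2,\qquad \varrho^2=\bar r^2+\ell^2\cos^2\theta,\qquad\Sigma=(\bar r^2+\ell^2)^2-\ell^2\Delta\sin^2\theta .
$$

The Kerr-Newman seed has $\rho=\sqrt\Delta\sin\theta$, $z=(\bar r-m)\cos\theta$, $X_K=\Sigma\sin^2\theta/\varrho^2$ and $\omega_K=\ell(2m\bar r-q^2)/\Sigma$. Its electromagnetic and twist potentials are

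$$
\Psi=-iq\cos\theta+\frac{q\ell\sin^2\theta}{\bar r+i\ell\cos\theta},\qquad
\chi=2m\ell\cos\theta\,(3-\cos^2\theta)-2\ell\sin^2\theta\,\mathrm{Im}\frac{m\ell\sin^2\theta+iq^2\cos\theta}{\bar r+i\ell\cos\theta}.
$$

The magnetised solution [10,13] has the same $(\rho,z)$, and $X=X_K/|\Gamma|^2$, with

$$
\Gamma=\left|1+\tfrac12B\Psi\right|^2+bX_K+i\,(B\,\mathrm{Im}\Psi-b\chi),\qquad b=B^2/4 .\tag{7}
$$

Its dragging potential obeys

$$
\partial_z\omega=|\Gamma|^2\partial_z\omega_K+\frac{2\rho}{X_K}\mathrm{Im}(\bar\Gamma\partial_\rho\Gamma),\qquad
\partial_\rho\omega=|\Gamma|^2\partial_\rho\omega_K-\frac{2\rho}{X_K}\mathrm{Im}(\bar\Gamma\partial_z\Gamma).\tag{8}
$$

The solution is reflection symmetric and obeys the regularity conditions of Sec. II. Its conical singularity is removed by adjusting the period of $\phi$, which does not affect the LRs.

### C. The Kaluza-Klein solution

For $a=\sqrt3$, take the Kerr metric ($q=0$, $|\ell|<m$) times a flat direction,

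$$
d\hat s^2=-N^2dt'^2+X_K(d\phi'-\omega_Kdt')^2+dy'^2+\varrho^2\left(\frac{d\bar r^2}{\Delta}+d\theta^2\right),\qquad N^2=\frac{\Delta\varrho^2}{\Sigma}<1 .
$$

With $\mathsf s=\sinh\delta$ and $\mathsf c=\cosh\delta$, set $t'=\mathsf ct+\mathsf sy$, $y'=\mathsf st+\mathsf cy$ and $\phi'=\phi+By$. Reduction along $\partial_y$ gives a rotating, charged, magnetised BH (cf. Refs. [12,14]). It has the Weyl coordinates of Kerr, and

$$
|\partial_y|^2=\mathsf c^2-N^2\mathsf s^2+X_K(B-\mathsf s\omega_K)^2\geqslant1,\qquad X=\frac{X_K(\mathsf c^2-N^2\mathsf s^2)}{|\partial_y|}.
$$

Its exterior is therefore regular for all $\delta$ and $B$.

## IV. Null geodesics and asymptotics

A photon with energy $E$, angular momentum $L$ and $p_\rho=p_z=0$ has $E/L=H_\pm\equiv\omega\pm\rho/X$. The LRs of the two senses are the critical points of $H_\pm$ [2], or equivalently of

$$
h_\pm\equiv\pm H_\pm=\frac\rho X\pm\omega .
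$$

We write $h$ for either potential. Near the horizon and the axis, $h=n/(x\sin\theta)\pm\omega$. The regularity conditions give, for bounded $n$,

$$
\partial_nh=\frac{1+O(n^2)}{x\sin\theta}+O(n),\qquad \partial_\theta h=-\frac{n}{\sin^2\theta}\left[\frac{\cos\theta}{x}+O(\sin^2\theta)\right].\tag{9}
$$

Hence $\partial_nh>0$ near the horizon, and $\partial_\theta h$ has the sign of $-\cos\theta$ near the axis. No LRs accumulate there.

At large distance we use the identity

$$
X\partial_\rho h_\pm=1-\rho\partial_\rho\log X\pm X\partial_\rho\omega .\tag{10}
$$

In Case A its right side is $1-\alpha-(2-\alpha)/\Lambda+o(1)$. Together with conditions B2 and B3, this leaves two behaviours at large $r$.

- For $a>\sqrt3$, $\partial_\rho h<0$ everywhere.
- For $a<\sqrt3$, $\partial_\rho h<0$ for $\rho\leqslant\rho_1$ and $\partial_\rho h>0$ for $\rho\geqslant\rho_2$, for suitable $\rho_1,\rho_2$.

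In the second case $h$ has a *valley* in the strip $\rho_1\leqslant\rho\leqslant\rho_2$, which is the remnant of the Melvin tube of LRs. We now find its slope along $z$. For the rest of this section we use the gauge $\bar\psi=0$, in which the flux of $\mathbf K$ is $-8\mathcal J$, and assume $\mathcal J\neq0$.

### A. Frame dragging for $a\leqslant1$

We compute the flux of $\mathbf K$ through the box $\rho<R$, $|z|<R$, whose two lids contribute equally. Define

$$
j(R)=\partial_z\omega(1,R),\qquad I(R)=\int_0^R\frac{X^2(\rho,R)}{\rho}\,d\rho .
$$

By B1, $c\leqslant I(R)\leqslant C\log R$.

*Gravitational term of Eq. (4).* On the wall $\rho=R$ its flux is at most $2\sup X^2|\partial_\rho\omega|$, which tends to zero by B1 and B3. On the upper lid, the same conditions give

$$
|\partial_z\omega(\rho,R)-j(R)|\leqslant\frac{o(1)}{R}\left|\int_1^\rho\frac{d\rho'}{X}\right|\leqslant o(1)\,\frac{\rho}{RX}.\tag{11}
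$$

Multiplying by $X^2/\rho$ and integrating, the flux through this lid is $j(R)I(R)+o(1)$.

*Electric term.* On the upper lid, $D_z\to\epsilon_*(e_*-j_*\psi_*)$ locally uniformly.

In case (i), the wall contributes $O(Rg(R))\to0$, and dominated convergence applies on the lid. The term with $e_*$ drops out, because $\int\epsilon_*\psi_*d\rho=0$ in our gauge.

In case (ii), Fatou's lemma gives $\int\epsilon_*|e_*-j_*\psi_*|d\rho<\infty$. Since $\psi_*\to0$ and $\int\epsilon_*d\rho=\infty$, this forces $e_*=0$. The part of the contour with $\rho>\rho_3$ contributes at most $C\sup_{\rho>\rho_3}|\psi|$, which is arbitrarily small for large $\rho_3$. On the rest of the lid we can pass to the limit.

In both cases we obtain

$$
-4\mathcal J=j(R)\,I(R)+j_*\int_0^\infty\epsilon_*\psi_*^2\,d\rho+o(1),\tag{12}
$$

where the second term is zero if $j_*=0$.

If $j_*\neq0$, both terms have the sign of $j_*$ for large $R$, so this sign is that of $-\mathcal J$. If $j_*=0$, then $j(R)I(R)\to-4\mathcal J$. Either way, $j(R)$ has the sign of $-\mathcal J$, and $|j(R)|\geqslant c/\log R$.

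In the strip, Eq. (11) gives $\partial_z\omega=j(z)+o(1/z)$, whereas $\partial_z(\rho/X)=O(1/z)$ by B2. The dragging term dominates $\partial_zh_\pm$.

### B. Frame dragging for $1<a<\sqrt3$

Now $0<\alpha<1$, and the flux spreads over all directions. In our gauge $\psi=O(\Lambda^{-1})$, so Eq. (6) gives

$$
\frac{X^2}{\rho}|\nabla\omega|\leqslant C\rho^{\alpha-1}r^{-\alpha},\qquad|\psi\mathbf D|\leqslant C\Lambda^{\alpha/2-1}r^{-\alpha}\leqslant C\Lambda^{-1/2}\rho^{\alpha-1}r^{-\alpha}.\tag{13}
$$

Introduce a stream function through $(K_\rho,K_z)=(-\partial_zv,\partial_\rho v)$. We can take $v=0$ on the northern half-axis, and then $v=-8\mathcal J$ on the southern one. Integrating Eq. (13) along arcs of constant $r$ gives

$$
|v|\leqslant C\sin^\alpha\vartheta\quad(z\geqslant0),\qquad|v+8\mathcal J|\leqslant C\sin^\alpha\vartheta\quad(z\leqslant0).\tag{14}
$$

*Scaling limit.* For $s\to\infty$, consider $v(s\rho,sz)$ and $s^{2\alpha}(\nabla\omega)(s\rho,sz)$. By Eqs. (6), (13) and (14), both are bounded in $C^1$ on compact subsets of $\rho>0$. Every sequence therefore has a subsequence along which they converge locally uniformly, to $v_\infty$ and a curl-free field $\mathbf W$.

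The electric term drops out of the limit, owing to the factor $\Lambda^{-1/2}$ in Eq. (13). Hence

$$
(-\partial_zv_\infty,\partial_\rho v_\infty)=b^{\alpha-2}\rho^{2\alpha-1}\mathbf W .
$$

Since $\mathbf W$ is curl-free, $v_\infty$ is a weak, and thus smooth, solution of

$$
\mathcal Lv_\infty=0,\qquad\mathcal L\equiv\partial_\rho^2+\partial_z^2+\frac{1-2\alpha}{\rho}\partial_\rho .
$$

It obeys Eq. (14) on the whole half-plane.

*Uniqueness of the limit.* One solution with these properties is

$$
v_0=-\frac{8\mathcal J}{S_\alpha}\int_0^\vartheta\sin^{2\alpha-1}\vartheta'\,d\vartheta',\qquad S_\alpha\equiv\int_0^\pi\sin^{2\alpha-1}\vartheta'\,d\vartheta' .
$$

The difference $u=v_\infty-v_0$ satisfies $\mathcal Lu=0$ and $|u|\leqslant C\sin^\alpha\vartheta$. A direct computation gives

$$
\mathcal L(\rho^\alpha r^p)=\rho^{\alpha-2}r^p\left[-\alpha^2+p(p+1)\sin^2\vartheta\right].
$$

Thus $f=\rho^\alpha(1+1/r)=(r^\alpha+r^{\alpha-1})\sin^\alpha\vartheta$ has $\mathcal Lf<0$. Moreover, $u/f\to0$ uniformly both as $r\to0$ and as $r\to\infty$, and $u$ and $f$ vanish on the axis. The maximum principle on half-annuli yields $|u|\leqslant\varepsilon f$ for every $\varepsilon>0$. Therefore $u=0$.

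All subsequences have the same limit. Consequently, uniformly in each sector $\rho\geqslant\varepsilon|z|$,

$$
\nabla\omega=-k\,r^{-2\alpha}\left[\hat{\mathbf r}+o(1)\right],\qquad k=\frac{8b^{2-\alpha}}{S_\alpha}\,\mathcal J .\tag{15}
$$

*Extension to the valley.* By Eq. (6), $|\partial_\rho\partial_z\omega|\leqslant C\rho^{-\alpha}r^{-1-\alpha}$ for $\rho\geqslant\rho_1$. Between the strip and $\rho=\varepsilon|z|$, the function $\partial_z\omega$ therefore changes by at most $C\varepsilon^{1-\alpha}|z|^{-2\alpha}$. Letting $|z|\to\infty$ and then $\varepsilon\to0$, we find in the strip

$$
\partial_{|z|}\omega=-k\,|z|^{-2\alpha}\,[1+o(1)].\tag{16}
$$

On the other hand, $\partial_z(\rho/X)=O(|z|^{-1-\alpha})$ there. Since $\alpha<1$, dragging dominates again.

Combining the two subsections, for every $a<\sqrt3$ and at both ends of the strip,

$$
\operatorname{sign}\partial_{|z|}h_\pm=\mp\operatorname{sign}\mathcal J .\tag{17}
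$$

Equation (16) also shows why the threshold is $a=\sqrt3$. A mass gives the valley a slope of order $z^{-2}$, and $|z|^{-2\alpha}$ exceeds this exactly when $\alpha<1$.

## V. Light rings

We now study the KNM BH directly from Eqs. (7) and (8), without using the boundary conditions.

**The valley.** Write $\Gamma=1+bX_K+\eta$. The function $\eta$ is smooth in $(1/\bar r,\cos\theta)$ and constant on each half-axis. Hence, at large $r$,

$$
\eta=O(1),\qquad\partial_\rho\eta=O(\rho/r^2),\qquad\partial_z\eta=O(\rho^2/r^3).
$$

Also $X_K=\rho^2[1+O_1(1/r)]$ and $\partial_\rho\omega_K=O(\rho/r^5)$, and $|\Gamma|$ is comparable to $1+\rho^2$. Equation (8) then gives $\partial_\rho\omega=O(\rho/r)$, so $X\partial_\rho\omega=O(1/r)$. Equation (10) becomes

$$
X\partial_\rho h_\pm=-1+4\,\mathrm{Re}\,(b\rho^2/\Gamma)+O(1/r).
$$

This is close to $-1$ for small $\rho$ and close to $3$ for large $\rho$. Both potentials have a valley.

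**Its slope.** In the strip, as $z\to+\infty$, the functions $\Gamma$, $X$ and $\nabla\omega$ are analytic in $1/z$, so their expansions can be differentiated. Set $\lambda=1+q^2B^2/4$. Using $\cos\theta=1-\rho^2/(2z^2)+O(z^{-3})$, we find

$$
X_K=\rho^2\left[1+\frac{2m}{z}+O(z^{-2})\right],\qquad
\mathrm{Re}\,\Gamma=\lambda+bX_K+O(z^{-2}),\qquad
\mathrm{Im}\,\Gamma=-B\hat q+\frac{Bq\rho^2}{2z^2}+O(z^{-3}).
$$

Since $\rho\partial_\rho\log X_K=2+O(z^{-2})$ and $\partial_z\omega_K=O(z^{-4})$, Eq. (8) gives

$$
\partial_z\omega=B^3\hat q\,[1+O(z^{-2})]+\frac{2\lambda Bq}{z^2}+O(z^{-3}).\tag{18}
$$

The leading term is the linear growth found in Ref. [10]. In terms of $Y=\sqrt{X_K}$, we also have

$$
\frac\rho X=\left(1-\frac mz\right)G(Y)+O(z^{-2}),\qquad G(Y)=\frac{(\lambda+bY^2)^2+B^2\hat q^2}{Y}.
$$

Thus $\partial_z(\rho/X)=m(G-YG')/z^2+O(z^{-3})$ and $\partial_\rho h=G'+O(1/z)$.

The function $G$ is strictly convex, with a minimum $G_0$. For large $z$, $\partial_\rho h$ therefore vanishes on a single curve, the floor of the valley, where $G'=O(1/z)$. Along it,

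$$
\partial_zh_\pm=\pm B^3\hat q\,[1+O(z^{-2})]+\frac{mG_0\pm2\lambda Bq}{z^2}+O(z^{-3}).\tag{19}
$$

There are two cases.

- If $\hat q\neq0$, the slope at large $z$ has the sign of $\pm\hat q$.
- If $\hat q=0$, then $G_0=8B\lambda^{3/2}/(3\sqrt3)$, and both slopes are positive provided $16m^2\lambda>27q^2$.

The last inequality always holds. It is trivial for $q=0$. Otherwise $q=-\ell mB$ gives $\lambda=1+q^4/(4\ell^2m^2)$. With $\zeta=q^2/m^2<1$, non-extremality reads $\ell^2<m^2(1-\zeta)$, so

$$
16\lambda-27\zeta>16+\frac{4\zeta^2}{1-\zeta}-27\zeta=\frac{31\zeta^2-43\zeta+16}{1-\zeta}>0 .\tag{20}
$$

The numerator is positive because its discriminant is $-135$.

**The new LRs.** Fix $m$ and $B$, and let $(\ell,q)\to0$ with $\hat q\neq0$. All the estimates above are uniform in this limit. There is then a fixed $Z$ such that the slope (19) is positive at $z=Z$ and has a negative derivative for $z\geqslant Z$.

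For the sense with $\pm\hat q>0$, the slope never vanishes beyond $Z$. For the other sense it vanishes exactly once. That point is a minimum across the valley and a maximum along it, so it is a non-degenerate saddle. It and its mirror image are unstable LRs, located at

$$
\rho=\frac{2}{\sqrt3\,B}\,[1+o(1)],\qquad z^2=\frac{8m}{3\sqrt3\,B^2|\hat q|}\,[1+o(1)].\tag{21}
$$

Suppose now that $Bm$ exceeds the critical value $\simeq0.189$, above which the static BH has no LRs [4]. For small $(\ell,q)$ there are then no LRs in the remaining bounded region. Near the horizon and the axis this follows from Eq. (9), and elsewhere from continuity. *The spacetime has exactly two LRs. They have the same sense and lie at the positions (21).*

**Comparison with Sec. IV A.** The estimates above, with one more $z$ derivative, verify B1–B3. The magnetised electromagnetic Ernst potential is $2/B-(2/B+\Psi)/\Gamma$. Up to constants, its real part is $\psi$ and its imaginary part is the stream function of $\mathbf D$. Its gradient is $O(\rho/(1+\rho^2)^2)$, which together with the expansions in the strip gives B4 and B5(i).

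To first order in $(\ell,q)$, one has $J=\ell m$, $Q=q+2\ell mB$ [7] and $\bar\psi=1/B$, so $\mathcal J=-\hat q/B$. The two integrals in Eq. (12) equal $4/(3B^4)$ and $8/(3B^4)$. That equation then gives $j_*=B^3\hat q$, in agreement with Eq. (18).

## VI. Topological charge

Let $\Omega$ be the angle of $\nabla h$ in the $(\rho,z)$ plane. The TC is $w=\oint d\Omega/2\pi$, along a counterclockwise contour that encloses all LRs. We split the contour into an inner part, which follows the axis and the horizon, and an outer part, which runs at large $r$ from the southern to the northern half-axis.

**Axis and horizon limits.** This step is local and follows Refs. [2,3]. Let the inner part consist of curves of constant $\theta$ near the axis and of constant $n$ near the horizon. Compare $h$ with the potential $h_S$ of the Schwarzschild BH with the same rod.

By Eq. (9), on each piece one component of $\nabla h$ has the same strict sign as that of $\nabla h_S$. The linear interpolation between the two gradients therefore never vanishes. At the two ends, both point along $-\hat{\boldsymbol\rho}$ as the axis is approached. They thus rotate by the same angle.

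Schwarzschild has a single saddle, and $\partial_\rho h_S<0$ on the outer part, so this angle is $-2\pi$. Hence

$$
w=-1+\frac{\Delta\Omega_{\rm out}}{2\pi}.\tag{22}
$$

**Asymptotic limit without a valley.** If $\partial_\rho h<0$ at large $r$, then $\Delta\Omega_{\rm out}=0$ and $w=-1$.

**Asymptotic limit with a valley.** Suppose that, far enough to the north, $\partial_{|z|}h$ has a fixed sign $\sigma_N=\pm1$ at all zeros of $\partial_\rho h$. Define $\sigma_S$ likewise in the south. All LRs then lie in a bounded region. Take the outer part to be the lids and the wall of a large box.

On the wall $\partial_\rho h>0$, so $\Omega$ stays in $(-\pi/2,\pi/2)$. On the upper lid $\nabla h$ never points along $-\sigma_N\hat{\mathbf z}$, and it reaches the axis pointing along $-\hat{\boldsymbol\rho}$. It therefore ends at $\Omega=\sigma_N\pi$. By the same argument it starts, on the lower lid, at $\Omega=-\sigma_S\pi$. Thus

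$$
w=-1+\frac{\sigma_N+\sigma_S}{2}.\tag{23}
$$

A valley that rises at both ends gives $w=0$. One that descends at both ends gives $w=-2$.

**Total TC for general coupling.** For $a>\sqrt3$ there is no valley, so $w_\pm=-1$. For $a<\sqrt3$ and $\mathcal J\neq0$, Eqs. (17) and (23) give $w_\pm=-1\mp\operatorname{sign}\mathcal J$. This proves Eq. (2).

**Total TC of the KNM BH.** By Eqs. (19) and (20) and reflection symmetry, $\sigma_N=\sigma_S=\pm\operatorname{sign}\hat q$ if $\hat q\neq0$, and $\sigma_N=\sigma_S=1$ if $\hat q=0$. This proves Eq. (3).

**Total TC of the KK BH.** Four-dimensional null covectors are five-dimensional null covectors with $p_y=0$. These have $-p_{t'}=\mathsf cE-\mathsf sBL$ and $p_{y'}=\mathsf sE-\mathsf cBL$. Hence $H_\pm$ are the two roots of

$$
\mathcal F(H)\equiv(\mathsf cH-\mathsf sB-\omega_K)^2-N^2(\mathsf sH-\mathsf cB)^2-\frac{N^2}{X_K}=0 .
$$

The coefficient of $H^2$ is at least $1$. Any derivative of $h_\pm$ therefore has the sign opposite to that of the same derivative of $\mathcal F$ at fixed $H$.

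Let $\mu=\cos^2\theta$. At large $\bar r$ we have $\partial_\mu N^2=O(\bar r^{-3})$, $\partial_\mu\omega_K=O(\bar r^{-5})$ and $H_\pm^2=O(1/\sin^2\theta)$. The last term of $\mathcal F$ then dominates the angular derivative:

$$
\partial_\mu\mathcal F=-\frac{1+O(1/\bar r)}{\bar r^2\sin^4\theta}<0 .
$$

On the equator $H_\pm\to\pm B$ and $N^2=1-2m/\bar r+O(\bar r^{-3})$, so

$$
\partial_{\bar r}\mathcal F=-\frac{2mB^2e^{\mp2\delta}}{\bar r^2}+O(\bar r^{-3})<0 .\tag{24}
$$

On every large arc of constant $\bar r$, it follows that $\partial_\theta h>0$ in the south, $\partial_\theta h<0$ in the north, and $\partial_{\bar r}h>0$ on the equator. Going from south to north, $\nabla h$ turns by $+\pi$ relative to the radial direction, which itself turns by $+\pi$. Thus $\Delta\Omega_{\rm out}=2\pi$, and Eq. (22) gives

$$
w_+=w_-=0\qquad\text{for all } |\ell|<m,\ \delta\in\mathbb R,\ B>0 .
$$

At this coupling, mass and dragging contribute at the same order. Equation (24) shows that the net effect is attractive in both senses.

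## VII. Final remarks

We have extended the TC of magnetised BHs to solutions with spin and electric charge. For $a<\sqrt3$, the value $(0,0)$ found in Refs. [4,5] requires $\mathcal J=0$. Any other solution in our class has $w_++w_-=-2$, as an asymptotically flat BH does. It has at least one LR, and at least two unstable ones if its LRs are non-degenerate. In particular, every neutral BH with $J\neq0$ in this class has LRs, however strong the field.

For generic BHs, the transition across $a=\sqrt3$ thus redistributes the TC between the two senses, from $(-2,0)$ or $(0,-2)$ to $(-1,-1)$, and preserves the total. The KK coupling itself is exceptional: its exact family keeps $(0,0)$ for every spin and charge.

The jump at $\mathcal J=0$ does not contradict the invariance of the TC. As Eq. (21) shows, the two extra LRs enter from infinity along the valley. Equation (3) also completes the equatorial analyses of Refs. [6,7]. Wherever a KNM BH with $\hat q\neq0$ has no equatorial LRs, it has a mirror pair off that plane.

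As a by-product, Sec. IV shows that for $a<\sqrt3$ and $\mathcal J\neq0$, $\omega$ is unbounded along the valley exactly when $a^2\leqslant5/3$. In that range every Killing field $\partial_t+\Omega_0\partial_\phi$ becomes spacelike far along the valley. This extends the non-compact ergoregions of Ref. [10] to nonzero dilaton coupling.

Two questions remain open here. One is the construction of rotating solutions obeying the conditions of Sec. III A for $a\neq0,\sqrt3$. The other is the TC on the locus $\mathcal J=0$ for $0<a<\sqrt3$, which depends on subleading terms, as Eq. (20) illustrates for $a=0$.
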